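\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\step}[2]{\overset{\mathrm{(#1)}}{#2}}

\begin{document}

\title{On the Competitive Analysis of Profile Maximum Likelihood without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Shiragur \cite{HS21} proved that the profile maximum likelihood (PML) distribution competes with every estimator based on the profile of $n$ samples. If such an estimator has accuracy $\varepsilon$ and failure probability $\delta$, then the PML has accuracy about $2\varepsilon$ and failure probability at most $\delta^{1-c}\exp(c'n^{1/3+c})$, for every $c>0$. Their proof builds a hierarchy of coverings and traverses it in both directions. We give a short, self-contained proof with a single covering. The key observation is that the likelihood of a profile is convex in the log-probabilities, so that they can be rounded to a grid with no loss of likelihood. The resulting statement is slightly stronger: the accuracy is exactly $2\varepsilon$, and $n^{1/3+c}$ is replaced by $n^{1/3}\log^{4/3}n$.
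\end{abstract}

\tableofcontents

\section{Introduction}
Entropy, support size and distance to uniformity are examples of symmetric properties of a discrete distribution: they do not depend on the names of the symbols. It is natural to estimate them from the \emph{profile} of the sample, which records how many symbols appear once, twice, and so on. The profile maximum likelihood (PML) approach \cite{OSVZ04} finds a distribution under which the observed profile is most likely, and evaluates the property at that distribution.

Acharya, Das, Orlitsky and Suresh \cite{ADOS17} gave a general guarantee for this approach. Whenever a profile-based estimator has accuracy $\varepsilon$ with failure probability $\delta$, the PML has accuracy $2\varepsilon$ with failure probability at most $\delta\exp(3\sqrt n)$, the extra factor being a bound on the number of profiles. The main theorem of Han and Shiragur \cite[Theorem 1]{HS21} replaces this bound by $\delta^{1-c}\exp(c'n^{1/3+c})$, at the price of an additional error term $\varepsilon'$. This extends the sample optimality of the PML for several properties from $\varepsilon\gg n^{-1/4}$ to $\varepsilon\gg n^{-1/3}$. Han \cite{Han21} later showed that the exponent $1/3$ cannot be lowered.

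The proof in \cite{HS21} has three stages. It first removes very small probabilities by a variant of a lemma from \cite{CSS19}. It then proves a two-sided continuity lemma by Poissonization and a divergence computation. Finally, it applies that lemma along a chain of about $\log(1/c)$ coverings, with two tuned exponents per level and one induction in each direction.

This paper makes two contributions.
\begin{enumerate}
\item We prove the theorem with one grid and one change of measure. Chaining, Poissonization, the continuity lemma, the lemma from \cite{CSS19} and the Hardy--Ramanujan bound on the number of profiles are all dispensed with. Beyond convexity and elementary counting, we use only H\"older's inequality and Hoeffding's lemma.
\item The same argument removes the term $\varepsilon'$ and reduces the factor $n^c$ in the exponent to $\log^{4/3}n$. It applies to an arbitrary class of distributions, with no bound on the support size.
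\end{enumerate}

\subsection{Our Techniques}
As in \cite{ADOS17,HS21}, the task reduces to the following one. Write $\bP(q,\phi)$ for the probability of the profile $\phi$ under $q$. We are given a set $B$ of profiles and distributions $q_\phi$, $\phi\in B$, each of which gives $B$ probability at most $\delta$. We must bound $\sum_{\phi\in B}\bP(q_\phi,\phi)$. If there were only $N$ different distributions among the $q_\phi$, the sum would be at most $N\delta$. One therefore rounds the probabilities to a geometric grid of ratio $e^\eta$, for which $\log N$ is $1/\eta$ up to logarithmic factors.

\vspace{1.5mm}
\noindent\textbf{Rounding by Convexity.} A rounding $r$ of $q_\phi$ has to keep the mass of the set $B$ small and the mass of the single profile $\phi$ large. In \cite{HS21} both comparisons come from H\"older's inequality, and both raise a probability to a power below one. For the set $B$ this is harmless. The second comparison, however, is summed over $\phi$, and the sum picks up a power of the number of profiles. This is why a single covering yields only the exponent $3/8$ there, and why a chain is needed.

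We let the direction in which each coordinate is rounded depend on $\phi$. The possible roundings are the vertices of a box in logarithmic coordinates, and the likelihood of $\phi$ is convex on this box. Hence some vertex is at least as good as $q_\phi$, and the second comparison is free. Convexity survives if we rescale each point of the box so that its log-likelihood ratio to $q_\phi$ has mean zero. After this centering, the first comparison costs a factor $\exp(O(n\eta^2))$ rather than $\exp(O(n\eta))$. Balancing $n\eta^2$ against $1/\eta$ gives $n^{1/3}$.

\vspace{1.5mm}
\noindent\textbf{Light Symbols.} A finite grid must stop somewhere, and ours stops at order $n^{-2}$. Lighter symbols are not rounded. They rarely repeat in the sample, so a union bound over the profile that they contribute costs only a factor $2(n+1)$ and a small power of $\delta$.

\subsection{Related Work}
The closest work is \cite{HS21}, from which we keep the plan of grouping profiles by a quantization of their PML distributions, and the use of H\"older's inequality to change measure. The reduction in Section \ref{subsec:reduction} is the argument of \cite{ADOS17}, in the form given to it in \cite{HS21}. Geometric grids cut off at order $n^{-2}$, and profile likelihoods of unnormalized vectors, were used by Charikar, Shiragur and Sidford \cite{CSS19}, whose discretization loses a factor $\exp(O(n\eta))$ in likelihood. That a polynomial with non-negative coefficients is convex in the logarithms of its variables is classical, and underlies geometric programming \cite[Section 4.5]{BV04}. We are not aware of an earlier use of this fact in the competitive analysis of the PML.

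Charikar, Jiang, Shiragur and Sidford \cite{CJSS22} gave a shorter proof of the bound $\delta^{1-c}\exp(O(n^{1/3+c}))$ for a modified estimator, whose output is constrained to a grid. Their proof invokes the continuity lemma of \cite{HS21}, and their statement does not cover the PML itself, whose values are not confined to a small set. Passing to such a set is precisely the difficulty addressed here. In another direction, Hao and Orlitsky \cite{HO20} obtained a distribution-dependent amplification factor, which does not improve on \cite{ADOS17} in the worst case.

The exponent $1/3$ appeared earlier in universal compression. Acharya, Das and Orlitsky \cite{ADO12} obtained it for the expected redundancy of profiles. Acharya et al.\ \cite{ADJOS13} obtained it for the worst-case redundancy $\log\sum_\phi\sup_q\bP(q,\phi)$, and Tang \cite{Tan22} improved the logarithmic factor. Handling small and large probabilities separately is also an idea from that literature. A worst-case redundancy bound corresponds to the case $\delta=1$ of Theorem \ref{thm:maximal} below, whereas the competitive analysis needs the decay in $\delta$.

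\subsection{Organization}
Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:analysis} derives them from two short lemmas. Appendix \ref{app:aux} recalls Hoeffding's lemma, and Appendix \ref{app:proofs} proves the two lemmas.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Logarithms are natural and $\NN=\{1,2,\ldots\}$. A \emph{measure} is a summable function $r:\NN\to[0,\infty)$, and a \emph{distribution} is a measure of total mass one. For a measure $r$ and a set of sequences $E\subseteq\NN^m$, we put
\[
\bP(r,E)\triangleq\sum_{x\in E}\ \prod_{s=1}^m r(x_s).
\]
For a distribution, this is the probability that $m$ i.i.d.\ samples form a sequence in $E$. The empty sequence has mass one.

\subsection{Profiles and PML}
The \emph{profile} of a sequence $x$ is $\Phi(x)=(\phi_1,\phi_2,\ldots)$, where $\phi_i$ counts the symbols that appear exactly $i$ times in $x$. Let $\Phi_m$ be the finite set of profiles of sequences of length $m\ge0$. We identify a profile, or a set of profiles, with the set of sequences that produce it. For $\phi\in\Phi_m$, the quantity $\bP(r,\phi)$ is homogeneous of degree $m$ in $r$ and depends only on the multiset of non-zero values of $r$.

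Let $\calM$ be any set of distributions and $\beta\in(0,1]$. We say that $p_\phi\in\calM$ is a \emph{$\beta$-approximate PML distribution} for $\phi\in\Phi_n$ if
\[
\bP(p_\phi,\phi)\ge\beta\cdot\bP(p,\phi)\qquad\text{for all }p\in\calM.
\]
The PML itself is the case $\beta=1$. Following \cite{HS21}, a loss $L:\calA\times\calM\to[0,\infty)$ on an action space $\calA$ is \emph{compatible} with a pseudo-metric $d$ on $\calM$ if
\begin{equation}\label{eq:compatible}
d(p,q)\le L(a,p)+L(a,q)\qquad\text{for all }a\in\calA\text{ and }p,q\in\calM.
\end{equation}
To estimate a property $f$, one takes $d(p,q)=|f(p)-f(q)|$ and $L(a,p)=|a-f(p)|$.

\section{Main Results}\label{sec:main}
The competitive guarantee that we prove reads as follows.

\begin{theorem}\label{thm:main}
Let $L$ be compatible with $d$, and let $n\ge1$ and $\delta\in[0,1]$. Assume that some estimator $\widehat T:\Phi_n\to\calA$ satisfies
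\begin{equation}\label{eq:assumption}
\bP\big(p,\{\phi\in\Phi_n:L(\widehat T(\phi),p)\ge\varepsilon\}\big)\le\delta\qquad\text{for all }p\in\calM.
\end{equation}
For each $\phi\in\Phi_n$ let $p_\phi$ be a $\beta$-approximate PML distribution. Then for every $c\in(0,1)$ and $p\in\calM$,
\[
\bP\big(p,\{\phi\in\Phi_n:d(p_\phi,p)\ge2\varepsilon\}\big)\le\frac{\delta^{1-c}}{\beta}\exp\big(Cn^{1/3}\log^{4/3}(2n)\big),
\]
where $C$ depends only on $c$.
\end{theorem}

Theorem 1 of \cite{HS21} has the same hypothesis. It bounds the probability that the exact PML satisfies $d(p_\phi,p)\ge2\varepsilon+\varepsilon'$ by $\delta^{1-c}\exp(c'n^{1/3+c})$, where $\varepsilon'\ge0$ is a modulus of continuity of $d$. This follows from Theorem \ref{thm:main} with $\beta=1$, because the event only shrinks when $\varepsilon'$ is added and $\log^{4/3}(2n)=O(n^c)$. (For $c\ge1$ their bound is trivial.) In particular, Theorem \ref{thm:main} can replace their theorem in all of its applications. Each application also needs an estimator satisfying \eqref{eq:assumption}, such as the sorted distribution estimator of \cite[Theorem 2]{HS21}. Those constructions are separate results, which we do not revisit.

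We derive Theorem \ref{thm:main} from an inequality that involves no estimators.

\begin{theorem}\label{thm:maximal}
Let $n\ge1$ and $B\subseteq\Phi_n$, and let $(q_\phi)_{\phi\in B}$ be distributions with $\bP(q_\phi,B)\le\delta$ for all $\phi\in B$. Then for every $c\in(0,1)$,
\[
\sum_{\phi\in B}\bP(q_\phi,\phi)\le\delta^{1-c}\exp\big(Cn^{1/3}\log^{4/3}(2n)\big),
\]
where $C$ depends only on $c$.
\end{theorem}

\section{Simplified Analysis of PML}\label{sec:analysis}
Fix $n\ge1$ and $c\in(0,1)$, and set
\[
\alpha\triangleq c/2,\qquad \tau\triangleq4^{-1/\alpha}n^{-2},\qquad \ell\triangleq\log(1/\tau),\qquad \eta\triangleq\ell^{2/3}n^{-1/3}.
\]
A symbol $i$ is \emph{heavy} for a distribution $q$ if $q(i)\ge\tau$, and \emph{light} otherwise. There are at most $1/\tau$ heavy symbols. The first lemma moves them to a grid.

\begin{lemma}[Rounding lemma]\label{lemma:rounding}
For every distribution $q$ and every $\phi\in\Phi_n$, there is a measure $r$ such that
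\begin{enumerate}
\item[(i)] $\bP(r,\phi)\ge\bP(q,\phi)$;
\item[(ii)] for some $\kappa>0$, every symbol $i$ that is heavy for $q$ has $r(i)=\kappa e^{-\eta k_i}$ with $k_i\in\{0,1,\ldots,\lceil\ell/\eta\rceil\}$;
\item[(iii)] $\bP(r,E)\le e^{n\eta^2/c}\,\bP(q,E)^{1-\alpha}$ for all $E\subseteq\NN^n$.
\end{enumerate}
\end{lemma}

The measure $r$ need not belong to $\calM$, or even have total mass one. The second lemma controls the light symbols. Let $\Psi\triangleq\Phi_0\cup\cdots\cup\Phi_n$. For $\psi\in\Psi$, let $E(q,\psi)\subseteq\NN^n$ consist of the sequences that have profile $\psi$ once the symbols heavy for $q$ are deleted. For fixed $q$, these sets partition $\NN^n$.

\begin{lemma}\label{lemma:light}
With the supremum taken over all distributions, $\sum_{\psi\in\Psi}\sup_q\bP(q,E(q,\psi))^{\alpha}\le2(n+1)$.
\end{lemma}

\subsection{A Single Covering: Proof of Theorem \ref{thm:maximal}}
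For $\phi\in B$, apply Lemma \ref{lemma:rounding} to $(q_\phi,\phi)$ to obtain $r_\phi$, $\kappa_\phi$ and a multiset of integers $\{k_i\}$. Partition $B$ into classes according to this multiset. Each integer occurs in it at most $1/\tau$ times, so the number of classes is at most
\[
N\triangleq(1+1/\tau)^{\lceil\ell/\eta\rceil+1}.
\]
By part (i) of the lemma,
\begin{equation}\label{eq:split}
\sum_{\phi\in B}\bP(q_\phi,\phi)\le\sum_{\phi\in B}\bP(r_\phi,\phi)=\sum_{\text{classes }B'}\ \sum_{\psi\in\Psi}\ \sum_{\phi\in B'}\bP\big(r_\phi,\phi\cap E(q_\phi,\psi)\big).
\end{equation}

Fix a class $B'$ and a profile $\psi\in\Phi_m$ with $m\le n$. Let $u$ be a measure whose non-zero values form the multiset $\{e^{-\eta k_i}\}$ of this class, and let $r_\phi^{\rm light}$ be the restriction of $r_\phi$ to the symbols that are light for $q_\phi$. A sequence is specified by the positions of its light symbols, its light subsequence and its heavy subsequence. Its profile is the sum of the profiles of the two subsequences. Hence part (ii) gives, for all $\phi\in B'$ and $\phi'\in\Phi_n$,
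\begin{equation}\label{eq:factor}
\bP\big(r_\phi,\phi'\cap E(q_\phi,\psi)\big)=\underbrace{\binom nm\,\bP(r_\phi^{\rm light},\psi)\,\kappa_\phi^{\,n-m}}_{\triangleq\,w(\phi)}\ \cdot\ \bP(u,\phi'-\psi),
\end{equation}
where the last factor is read as zero if $\phi'-\psi$ has a negative entry.

Choose $\phi^\star\in B'$ with the largest value of $w$, and write $q^\star=q_{\phi^\star}$ and $r^\star=r_{\phi^\star}$. Then
\begin{align*}
\sum_{\phi\in B'}\bP\big(r_\phi,\phi\cap E(q_\phi,\psi)\big)
&\step{a}{\le}\sum_{\phi\in B}w(\phi^\star)\,\bP(u,\phi-\psi)
\step{b}{=}\bP\big(r^\star,B\cap E(q^\star,\psi)\big)\\
&\step{c}{\le}e^{n\eta^2/c}\,\bP\big(q^\star,B\cap E(q^\star,\psi)\big)^{1-\alpha}\\
&\step{d}{\le}e^{n\eta^2/c}\,\delta^{1-c}\,\sup_q\bP(q,E(q,\psi))^{\alpha}.
\end{align*}
Here (a) and (b) use \eqref{eq:factor}, (c) is part (iii) of Lemma \ref{lemma:rounding}, and (d) uses $1-\alpha=(1-c)+\alpha$ and $\bP(q^\star,B)\le\delta$. Substituting into \eqref{eq:split} and applying Lemma \ref{lemma:light}, we obtain
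\begin{equation}\label{eq:final}
\sum_{\phi\in B}\bP(q_\phi,\phi)\le\delta^{1-c}\cdot2(n+1)\,N\,e^{n\eta^2/c}.
\end{equation}

It remains to insert the parameters. Since $1\le\log(2n+2)\le\ell$ and $\ell/\eta=(n\ell)^{1/3}\ge1$, we have
\[
\log N\le(\ell/\eta+2)(\ell+1)\le6n^{1/3}\ell^{4/3},\qquad n\eta^2=n^{1/3}\ell^{4/3}.
\]
The right side of \eqref{eq:final} is thus at most $\delta^{1-c}\exp((7+1/c)n^{1/3}\ell^{4/3})$, and $\ell\le(4/c)\log(2n)$. \qed

\subsection{The Competitive Bound: Proof of Theorem \ref{thm:main}}\label{subsec:reduction}
Fix $p\in\calM$, and define
\[
G\triangleq\{\phi\in\Phi_n:L(\widehat T(\phi),p)<\varepsilon\},\qquad B\triangleq\{\phi\in G:d(p_\phi,p)\ge2\varepsilon\}.
\]
If $\phi\in B$, then \eqref{eq:compatible} shows that $L(\widehat T(\phi'),p_\phi)>\varepsilon$ for every $\phi'\in G$. Applying \eqref{eq:assumption} to $p_\phi\in\calM$ gives $\bP(p_\phi,B)\le\bP(p_\phi,G)\le\delta$, so Theorem \ref{thm:maximal} applies to $(p_\phi)_{\phi\in B}$. The failure probability is at most
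\[
\bP(p,\Phi_n\setminus G)+\bP(p,B)\le\delta+\frac1\beta\sum_{\phi\in B}\bP(p_\phi,\phi)\le\delta+\frac{\delta^{1-c}}{\beta}\exp\big(Cn^{1/3}\log^{4/3}(2n)\big).
\]
As $\delta\le\delta^{1-c}/\beta$, the first term is absorbed by increasing $C$. \qed

\appendix

\section{Auxiliary Lemma}\label{app:aux}
\begin{lemma}[Hoeffding's lemma \cite{Hoe63}]\label{lemma:hoeffding}
If a random variable $Z$ takes values in $[-\eta,\eta]$, then $\bE[e^{\lambda(Z-\bE Z)}]\le e^{\lambda^2\eta^2/2}$ for all $\lambda\in\RR$.
\end{lemma}

\section{Proof of Main Lemmas}\label{app:proofs}
In both proofs, $X=(X_1,\ldots,X_n)$ is an i.i.d.\ sample from $q$.

\subsection{Proof of Lemma \ref{lemma:rounding}}
Let $H$ be the finite set of heavy symbols. For $t\in\RR^H$, extended by zero outside $H$, define
\[
\bar t\triangleq\bE[t(X_1)],\qquad r_t(i)\triangleq q(i)\,e^{t(i)-\bar t}.
\]
For every $E\subseteq\NN^n$ we then have
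\begin{equation}\label{eq:tilt}
\bP(r_t,E)=\bE\Big[\mathbf 1(X\in E)\exp\Big(\sum_{s=1}^n\big(t(X_s)-\bar t\,\big)\Big)\Big].
\end{equation}
The exponent is linear in $t$, so $t\mapsto\bP(r_t,\phi)$ is convex.

For $i\in H$, write $q(i)=e^{-\eta y_i}$ with $y_i\in[0,\ell/\eta]$. Consider the box in $\RR^H$ whose vertices are given by
\[
t(i)=\eta(y_i-k_i),\qquad k_i\in\{\lfloor y_i\rfloor,\lceil y_i\rceil\}.
\]
This box contains the origin, and $r_0=q$. By convexity, some vertex $t$ satisfies $\bP(r_t,\phi)\ge\bP(q,\phi)$. Set $r=r_t$. Then (i) holds, and (ii) holds with $\kappa=e^{-\bar t}$.

Finally, $|t(i)|\le\eta$ for all $i$. H\"older's inequality in \eqref{eq:tilt}, independence and Lemma \ref{lemma:hoeffding} give
\[
\bP(r,E)\le\bP(q,E)^{1-\alpha}\Big(\bE\big[e^{(t(X_1)-\bar t)/\alpha}\big]\Big)^{n\alpha}\le\bP(q,E)^{1-\alpha}\,e^{n\eta^2/(2\alpha)},
\]
which is (iii) because $2\alpha=c$. \qed

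\subsection{Proof of Lemma \ref{lemma:light}}
Call a position $s$ a \emph{repeat} if $X_s$ is light and equals one of $X_1,\ldots,X_{s-1}$. Given these earlier samples, $s$ is a repeat with probability at most $n\tau$. On $E(q,\psi)$ there are exactly $j=\sum_i(i-1)\psi_i$ repeats. A union bound over their positions shows that, for every $q$,
\[
\bP(q,E(q,\psi))\le\binom nj(n\tau)^j\le(n^2\tau)^j=4^{-j/\alpha}.
\]
The profile $\psi$ is determined by $\psi_1\in\{0,\ldots,n\}$ and by the partition of the integer $j$ that has $\psi_i$ parts of size $i-1$ for each $i\ge2$. Since $j$ has at most $2^j$ partitions, the sum in the lemma is at most $(n+1)\sum_{j\ge0}2^j4^{-j}=2(n+1)$. \qed

\end{document}
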